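\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fq{{\mathfrak q}}
\def\er{e_{\rm red}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\covol}{covol}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}
\title{Asymptotic Lengths of Graded Families of Ideals in Arbitrary Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian local ring of dimension $d>0$. The sequence $\ell_R(R/I_n)/n^d$ is known to converge for all graded families of $m_R$-primary ideals exactly when the nilradical of $\hat R$ has dimension less than $d$. We describe its behavior with no hypothesis on $R$. We prove a structure theorem for the lengths, with error $O(n^{d-1})$, and we determine the possible sets of limit points, in each ring and in each integral equivalence class of families. We show that the formula ``volume = multiplicity'' holds as a limit for a given family if and only if it holds in codimension one on blow ups. In particular it holds, in every local ring, for families generated by monomials in finitely many nonzerodivisors. Finally, we characterize exactly, with no error term, the length functions of graded families in dimension $d$.
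\end{abstract}

\maketitle

\section{Introduction}

The volume of a graded family of ideals was introduced by Ein, Lazarsfeld and Smith \cite{ELS}. If $I_*=\{I_n\}$ is a graded family of $m_R$-primary ideals in a Noetherian local ring $R$ of dimension $d>0$, it is the limsup of the sequence
$$
\lambda_n(I_*)=\frac{\ell_R(R/I_n)}{n^d/d!}.
$$
The two basic questions are whether this sequence converges, and whether it converges to the multiplicity $e(I_*)=\lim e(I_n)/n^d$. After the work of Musta\c{t}\u{a} \cite{Mus} and of Lazarsfeld and Musta\c{t}\u{a} \cite{LM}, Cutkosky used Okounkov bodies to answer both questions positively when $R$ is regular, or is analytically unramified and equicharacteristic with perfect residue field (Theorems 4.6, 5.8 and 6.5 \cite{C1}). He later extended both results to all rings for which the nilradical $N(\hat R)$ of the completion has dimension less than $d$ \cite{C2}, \cite{C3}.

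This condition on the ring cannot be weakened. Dao and Smirnov showed that if $\dim N(\hat R)=d$, then some family has no limit (see \cite{C2}). For such rings, H\`a and Vinh \cite{HV} proved that $\ell_R(R/I_{n+1})-\ell_R(R/I_n)\le Cn^{d-1}$. Cutkosky recently showed that the volume is at most $e(I_*)$ and can be smaller \cite{C4}, and that the epsilon multiplicity of an ideal is nevertheless always a limit \cite{C5}. These results do not say which families satisfy the volume = multiplicity formula, or how the other families behave. We address these two problems for all Noetherian local rings.

Let $\cP$ be the set of primes $P$ of $\hat R$ with $\dim \hat R/P=d$, let $r_P$ be the length of $\hat R_P$, and let $r=\max r_P$. The condition $\dim N(\hat R)<d$ says that $r=1$. To each $P\in\cP$ we attach a set $E_P$ of $r_P$ exponents of monomials, which does not depend on the family. Our basic result, Theorem \ref{Structure}, is that for every graded family
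$$
\ell_R(R/I_n)=\sum_{P\in\cP}\sum_{u\in E_P}g_P(u,n)^d+O(n^{d-1}),
$$
where $g_P\ge 0$ is subadditive in the pair $(u,n)$ and $g_P(u,0)=0$. When $r=1$ we have $E_P=\{0\}$, and the convergence theorems of \cite{C1} and \cite{C2} follow from Fekete's lemma. For a class of rings which includes all hypersurfaces, all monomial rings and all rings with $N(\hat R)^2=0$, we show that every choice of such functions $g_P$ occurs.

We then find all sets of limit points. Let $\er(I_*)$ be the multiplicity of the image of $I_*$ in $\hat R/N(\hat R)$. As $J_*$ runs over the families whose Rees algebra has the same integral closure as that of $I_*$, the sets of limit points of $\lambda_n(J_*)$ are exactly the closed subintervals of
$$
[\er(I_*),\,e(I_*)]
$$
(Theorem \ref{Limits}). It follows that the sets of limit points which occur in $R$ are exactly the intervals $[a,b]$ with $0\le a\le b\le ra$ (Corollary \ref{Ratio}). This contains both the theorem of \cite{C2} and its converse by Dao and Smirnov.

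In Theorem \ref{Criterion} we replace the hypothesis on the ring by a condition on the family which is necessary and sufficient. We have $\lambda_n(I_*)\to e(I_*)$ if and only if
$$
\ell_B(B/I_nB)=e(I_nB)+o(n)
$$
whenever $B$ is the local ring, at the generic point of a $(d-1)$-dimensional component of the closed fiber, of the blow up of an $m_R$-primary ideal. These rings $B$ have dimension one. As an application, the limit exists and equals the multiplicity, in any local ring, for every family generated by monomials in finitely many elements $z_i$ with $\dim R/z_iR<d$ (Corollary \ref{Monomial}). The class of families with $\lambda_n(I_*)\to e(I_*)$ is also closed under products and intersections (Corollary \ref{Closure}).

Our last result, Theorem \ref{Exact}, has no error term. Positive integers $\phi(1),\phi(2),\ldots$ are the lengths $\ell_R(R/I_n)$ of a graded family in some local ring of dimension $d$ if and only if $\phi=\alpha^d+\beta^d$, where $\alpha$ and $\beta$ are nonnegative real functions vanishing at $0$, and for some constant $C$,
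$$
\alpha(m+n)\le\alpha(m)+\alpha(n),\qquad \beta(m+n)\le \beta(n)+C\alpha(m).
$$
In particular, for functions with $\liminf\phi(n)/n^d>0$, the bound of H\`a and Vinh is the only restriction (Corollary \ref{HVconverse}).

We do not obtain a complete list of the length functions in one fixed ring. If $R$ is not in the class mentioned above, we realize only the slowly oscillating sequences $\lambda_n$, up to $o(1)$. This is enough to determine the sets of limit points.

As in \cite{Mus}, \cite{LM}, \cite{C1} and \cite{KK}, we compute lengths by counting values of a valuation of rational rank $d$. To control the error term, and to treat ideals which do not form a graded family, we use the minimum of all extensions of a monomial valuation of a Noether normalization. Minima of valuations have been used in a similar way to construct semi-toric degenerations \cite{FL}. The convexity of Okounkov bodies is replaced by the complemented Brunn--Minkowski inequality of Milman and Rotem \cite{MR}. The comparison of multiplicities with divisorial valuations in Section \ref{SecVM} is in the spirit of the Rees theorem of Blum, Liu and Qi \cite{BLQ}.

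\section{Notation}

Local rings are Noetherian, $m_R$ is the maximal ideal of $R$, and $\ell$ denotes length. An ideal is \emph{cofinite} if it is $m_R$-primary or is the unit ideal. We set $\fa^j=R$ if $j\le0$, and we give the unit ideal multiplicity $0$. For $\gamma\in\RR^d$ we write $|\gamma|=\gamma_1+\cdots+\gamma_d$. We order $\QQ^d$ by comparing the vectors $(|\gamma|,\gamma_1,\ldots,\gamma_{d-1})$ lexicographically. The letter $C$ denotes a constant, which may change from line to line.

A \emph{graded family} is a sequence of ideals with $I_0=R$ and $I_mI_n\subset I_{m+n}$, such that $I_n$ is $m_R$-primary for $n>0$. If $m_R^c\subset I_1$, then $m_R^{cn}\subset I_n$. The cofinite ideals of $R$ and of $\hat R$ correspond bijectively, compatibly with lengths, products, intersections and integral closures. So we may always replace $R$ by $\hat R$.

Let $e_1(\fa|\fb)$ be the mixed multiplicity $e(\fa^{[d-1]},\fb^{[1]})$. We use the Minkowski inequalities of Teissier and of Rees and Sharp (Chapter 17 \cite{SH}):
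\begin{equation}\label{Mink}
e_1(\fa|\fb)^d\le e(\fa)^{d-1}e(\fb),\qquad e(\fa\fb)^{1/d}\le e(\fa)^{1/d}+e(\fb)^{1/d}.
\end{equation}
By the second inequality and Fekete's lemma, $e(I_n)/n^d$ converges to its infimum $e(I_*)$. For $P\in\cP$ let $e_P(I_*)$ be the multiplicity of the image of $I_*$ in $\hat R/P$. The associativity formula gives
$$
e(I_*)=\sum_{P\in \cP}r_Pe_P(I_*),\qquad \er(I_*)=\sum_{P\in\cP}e_P(I_*).
$$

The following is a form of Lemma 5.1 \cite{C1}.

\begin{Lemma}\label{Generic}
Suppose that $R$ is a local ring of dimension $d>0$, and that $M$ and $M'$ are finite $R$-modules with $M_P\cong M'_P$ whenever $\dim R/P=d$. Then there is a constant $C$ such that $|\ell(M/IM)-\ell(M'/IM')|\le Cn^{d-1}$ for all $n>0$ and all ideals $I\supset m_R^n$.
\end{Lemma}

\begin{proof}
The modules become isomorphic when we invert the elements outside the union of these primes. Clearing denominators gives a map $M\to M'$ whose cokernel $T$ has dimension less than $d$. Thus $\ell(M'/IM')\le \ell(M/IM)+\ell(T/m_R^nT)$. Now exchange $M$ and $M'$.
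\end{proof}

\section{Upper sets and covolumes}

Let $\Omega=\RR_{\ge0}^d$. An \emph{upper set} is a closed set $U\subset\Omega$ such that $U+\Omega=U$ and $\Omega\setminus U$ is bounded. Its covolume $\covol(U)$ is the volume of $\Omega\setminus U$. No convexity is assumed. The first lemma is a case of the inequality of \cite{MR}.

\begin{Lemma}\label{BM}
If $U$ and $U'$ are upper sets, then
$$
\covol(U+U')^{1/d}\le\covol(U)^{1/d}+\covol(U')^{1/d}.
$$
\end{Lemma}

\begin{proof}
For a unit vector $\xi\in\Omega$ let $\rho_U(\xi)=\min\{t\mid t\xi\in U\}$. Then $\covol(U)=\frac1d\int\rho_U^d\,d\xi$ and $\rho_{U+U'}\le\rho_U+\rho_{U'}$. Apply the triangle inequality in $L^d$.
\end{proof}

\begin{Lemma}\label{Count}
Suppose that $\Lambda\supset\ZZ^d$ is a lattice, $n$ is a positive integer, and $U$ is an upper set containing all $\gamma\in\Omega$ with $|\gamma|\ge n$. Then
$$
\big|\#(\Lambda\cap\Omega\setminus U)-[\Lambda:\ZZ^d]\covol(U)\big|\le [\Lambda:\ZZ^d]\,dn^{d-1}.
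$$
\end{Lemma}

\begin{proof}
For $\delta\in[0,1]^d$ let $f(\delta)=\#\{a\in\NN^d\mid a+\delta\notin U\}$. The covolume is the integral of $f$, and the number of lattice points is the sum of $f$ over $\Lambda\cap[0,1)^d$. We have $f(1,\ldots,1)\le f(\delta)\le f(0)$. The difference $f(0)-f(1,\ldots,1)$ counts the points of $\NN^d\setminus U$ having a zero coordinate, so it is at most $dn^{d-1}$.
\end{proof}

\section{A theorem on lengths in complete domains}

This section is devoted to the following theorem, which concerns individual ideals.

\begin{Theorem}\label{Domain}
Suppose that $D$ is a complete local domain of dimension $d>0$. Then there are a constant $C$ and a function $\chi\ge0$ on the cofinite ideals of $D$ such that
\begin{enumerate}
\item[1)] $\chi(D)=0$, and $\chi(J)\le\chi(I)$ if $I\subset J$;
\item[2)] $\chi(IJ)^{1/d}\le\chi(I)^{1/d}+\chi(J)^{1/d}$;
\item[3)] $|\ell(D/I)-\chi(I)|\le Cn^{d-1}$ if $n>0$ and $m_D^n\subset I$;
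\item[4)] $e(I)\le d!\,\chi(I)$.
\end{enumerate}
If $D$ is regular, we may take $\chi(I)=\ell(D/I)$.
\end{Theorem}

By the Cohen structure theorem, $D$ is finite over a complete regular local subring $S$ with the same residue field $k$. If $D$ is regular we take $S=D$. Let $K\subset L$ be the quotient fields, and let $x_1,\ldots,x_d$ be regular parameters of $S$. For $0\ne a\in S$, let $\nu(a)$ be the least exponent occurring in the initial form of $a$ in $\gr_{m_S}S=k[X_1,\ldots,X_d]$. This defines a valuation of $K$ with value group $\ZZ^d$ and residue field $k$. The associated graded rings of $S$ and $K$ are $k[X]$ and $k[X^{\pm1}]$.

Let $w_1,\ldots,w_s$ be the extensions of $\nu$ to $L$. Let $V_i$ be their valuation rings, $\Lambda_i\subset\QQ^d$ their value groups and $k_i$ their residue fields. We have
\begin{equation}\label{Fund}
\sum_i[\Lambda_i:\ZZ^d][k_i:k]=[L:K].
\end{equation}
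To see this, note that $\nu$ is the composite of $d$ discrete valuations: the $m_S$-adic valuation, followed by the $(X_j/X_d)$-adic valuations of the successive residue fields, for $j=1,\ldots,d-1$. Their valuation rings are excellent, so they have finite integral closure in every finite field extension, and the equality $\sum ef=n$ holds for each of them. An extension of a composite valuation consists of an extension of the first factor, together with an extension of the second factor to the new residue field. Ramification indices multiply, so (\ref{Fund}) follows by induction.

Set $w=\min_i w_i$, and
$$
G=\bigoplus_{\gamma\in\QQ^d}\{a\in L\mid w(a)\ge\gamma\}/\{a\in L\mid w(a)>\gamma\}.
$$
Define $G_i$ in the same way from $w_i$. The nonzero homogeneous elements of $G_i$ are units, and $\dim_k(G_i)_\gamma=[k_i:k]$ for $\gamma\in\Lambda_i$. For an $S$-submodule $M$ of $L$, let $\gr M\subset G$ be the associated graded module.

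\begin{Lemma}\label{Product}
The natural map $G\to\prod_iG_i$ is an isomorphism.
\end{Lemma}

\begin{proof}
It is injective by the definition of $w$. The rings $V_i$ are pairwise incomparable, so $\bigcap V_i\to\prod k_i$ is surjective (Section 3.2 \cite{EP}). It is therefore enough to find, for given $i$ and $\gamma\in\Lambda_i$, an element $b$ with $w(b)=w_i(b)=\gamma$.

Choose $a$ with $w_i(a)=\gamma$ and an integer $q>0$ with $q\gamma\in\ZZ^d$. Put $t=a^q/x^{q\gamma}$, so that $w_j(a)=\gamma+w_j(t)/q$ for all $j$. For a sufficiently large prime number $h$, the element $\sigma=1+t+\cdots+t^{h-1}$ is a unit of each $V_j$ which contains $t$. Let $b=a/\sigma$. If $w_j(t)\ge0$, then $w_j(b)=w_j(a)\ge\gamma$, with equality for $j=i$. If $w_j(t)<0$, then $w_j(b)=\gamma+(1/q-h+1)w_j(t)\ge\gamma$.
\end{proof}

Let $H\subset G$ be the sum of the graded pieces whose degrees lie in $\Omega$. It is a subring of $G$ and a finite $k[X]$-module.

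\begin{Lemma}\label{Conductor}
There is $\theta\in\NN^d$ such that $X^\theta H\subset\gr D\subset H$. There is a constant $C_0\ge 0$ such that $a\in m_D^n$ whenever $a\in D$ and $|w(a)|\ge n+C_0$.
\end{Lemma}

\begin{proof}
By (\ref{Fund}) and Lemma \ref{Product}, $G$ has a homogeneous basis over $k[X^{\pm1}]$ with $[L:K]$ elements. Lift it to elements $b_j\in L$. After multiplying by a nonzero element of $S$, we may assume that all $b_j\in D$. For $a_j\in K$ we have
\begin{equation}\label{Orth}
w\Big(\sum a_jb_j\Big)=\min_j\{\nu(a_j)+w(b_j)\}.
\end{equation}
So the $b_j$ are a basis of $L$ over $K$. If $M=\bigoplus Sb_j$, then $M\subset D\subset f^{-1}M$ for some nonzero $f\in S$. By (\ref{Orth}), $\gr M$ is generated over $k[X]$ by the initial forms of the $b_j$. Hence $\gr D$ is a finite $k[X]$-module which generates $G$ over $k[X^{\pm1}]$. This gives $\theta$.

Since $G$ is reduced, the set of degrees occurring in $\gr D$ is closed under positive integer multiples. Their coordinates are bounded below, so they lie in $\Omega$. Thus $\gr D\subset H$.

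Finally, if $a\in D$ and $|w(a)|\ge T$ for an integer $T$, then $fa\in m_S^{T-C}D\cap fD$ by (\ref{Orth}). The Artin--Rees lemma gives $C_0$.
\end{proof}

We can now prove Theorem \ref{Domain}. For a cofinite ideal $I$ define
$$
U_i(I)=\{w(a)\mid 0\ne a\in I,\ w(a)=w_i(a)\}+\Omega.
$$
If $m_D^n\subset I$, then $x_j^n\in I$ for all $j$. So $U_i(I)$ is an upper set containing all $\gamma\in\Omega$ with $|\gamma|\ge dn$. Put
$$
\chi(I)=\sum_i[k_i:k][\Lambda_i:\ZZ^d]\covol(U_i(I)).
$$
Statement 1) is clear. We have $U_i(I)+U_i(J)\subset U_i(IJ)$, so 2) follows from Lemma \ref{BM}. If $D=S$, then $\chi(I)=\#(\NN^d\setminus\nu(I))=\ell(S/I)$.

To prove 3), let $T=dn+C_0$, and let $\dim_T$ denote the $k$-dimension of the part of a graded module in the degrees $\gamma$ with $|\gamma|<T$. By Lemma \ref{Conductor},
$$
\ell(D/I)=\dim_T\gr D-\dim_T\gr I.
$$
For any ideal $J$ of $D$, the ideal $\tilde J=(\gr J)H$ satisfies $X^\theta\tilde J\subset\gr J\subset\tilde J$. Since $X^\theta$ is a nonzerodivisor,
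$$
0\le\dim_T\tilde J-\dim_T\gr J\le\dim_T\tilde J-\dim_{T-|\theta|}\tilde J\le \dim_TH-\dim_{T-|\theta|}H\le Cn^{d-1}.
$$
By Lemma \ref{Product}, $\tilde I$ is the sum of the spaces $(G_i)_\gamma$ with $\gamma\in\Lambda_i\cap U_i(I)$. Taking $J=D$ and $J=I$, we obtain
$$
\ell(D/I)=\sum_i[k_i:k]\,\#(\Lambda_i\cap\Omega\setminus U_i(I))+O(n^{d-1}),
$$
with a constant independent of $I$. Now 3) follows from Lemma \ref{Count}.

By 2) and 3), $\ell(D/I^j)\le j^d\chi(I)+C(nj)^{d-1}$ for all $j>0$. This gives 4), and completes the proof of Theorem \ref{Domain}.

\section{Asymptotic lengths in arbitrary local rings}\label{SecGen}

Let $R$ be a local ring of dimension $d>0$. For each $P\in\cP$, fix elements $y_1,\ldots,y_s\in P$ which generate $P\hat R_P$. For $u\in\NN^s$, let $F_u$ and $F_u^+$ be the ideals of $\hat R_P$ generated by the monomials $y^{u'}$ with $u'\ge u$ and with $u'>u$ respectively, in the total order of Section 2. Then $F_u/F_u^+$ has length at most one, so the set
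$$
E_P=\{u\in\NN^s\mid F_u\ne F_u^+\}
$$
has $r_P$ elements. If $y^u\in F_u^+$, then $y^{u+u'}\in F_{u+u'}^+$. Thus $u+u'\in E_P$ implies $u\in E_P$.

\begin{Definition}
A function $g:E_P\times\NN\to\RR_{\ge0}$ is admissible if $g(u,0)=0$ for all $u$, and
$$
g(u+u',m+n)\le g(u,m)+g(u',n)\quad\mbox{whenever }u+u'\in E_P.
$$
The ring $R$ is generically monomial if for each $P\in\cP$ the $y_i$ can be chosen so that $y^u=0$ in $\hat R_P$ for all $u\notin E_P$. In that case we fix such a choice.
\end{Definition}

The last condition holds at $P$ if $P\hat R_P$ is principal or has square zero. It also holds if $\hat R$ is the quotient of a regular local ring by monomials in a regular system of parameters. An admissible function satisfies
\begin{equation}\label{Adm}
g(u+u',n)\le g(u,n)\le g(0,n)\le ng(0,1),\qquad g(u,n+1)\le g(u,n)+g(0,1).
\end{equation}

\begin{Theorem}\label{Structure}
Suppose that $R$ is a local ring of dimension $d>0$.
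\begin{enumerate}
\item[1)] If $I_*$ is a graded family in $R$, then there are admissible functions $g_P$ such that $d!\,g_P(0,n)^d/n^d\to e_P(I_*)$ and
\begin{equation}\label{Main}
\ell(R/I_n)=\sum_{P\in\cP}\sum_{u\in E_P}g_P(u,n)^d+O(n^{d-1}).
\end{equation}
\item[2)] If $R$ is generically monomial, then for any admissible functions $g_P$ there is a graded family satisfying (\ref{Main}).
\end{enumerate}
\end{Theorem}

We assume from now on that $R$ is complete. Fix $P\in\cP$. Let $D=D_P=R/P$, with quotient field $L$, and let $R'=R'_P$ be the image of $R$ in $R_P$. For $u\in E_P$, let $\pi_u:F_u\to L$ be the $R_P$-linear map with kernel $F_u^+$ and $\pi_u(y^u)=1$. For a cofinite ideal $I$ of $R$ or of $R'$, put
$$
Z_u(I)=\pi_u(IR'\cap F_u),\qquad Y_u(I)=Z_u(I)\cap D.
$$
Then $Y_u(I)$ is an ideal of $D$. Since $F_uF_{u'}^+\subset F_{u+u'}^+$, we have
\begin{equation}\label{Y}
Y_0(I)=ID\subset Y_u(I),\qquad Y_u(I)Y_{u'}(J)\subset Y_{u+u'}(IJ)\quad\mbox{if }u+u'\in E_P.
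\end{equation}

\begin{Lemma}\label{Layers}
For ideals $I\supset m_R^n$ we have, with constants independent of $I$,
$$
\ell(R/I)=\sum_{P\in\cP}\ell(R'_P/IR'_P)+O(n^{d-1}),\qquad
\ell(R'/IR')=\sum_{u\in E_P}\ell(D/Y_u(I))+O(n^{d-1}).
$$
\end{Lemma}

\begin{proof}
The first formula follows from Lemma \ref{Generic}. The ideals $R'\cap F_u$ induce a filtration of $R'/IR'$ with quotients $Z_u(R)/Z_u(I)$, for $u\in E_P$. Now $Z_u(R)$ is a finite $D$-submodule of $L$ containing $D$, so $T=Z_u(R)/D$ has dimension less than $d$. Since $m_R^nZ_u(R)\subset Z_u(I)$, the cokernel of the injection $D/Y_u(I)\to Z_u(R)/Z_u(I)$ is a quotient of $T/m_R^nT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Structure}]
1) Let $\chi$ be the function of Theorem \ref{Domain} for $D$, and put
\begin{equation}\label{Defg}
g_P(u,n)=\chi(Y_u(I_n))^{1/d}.
\end{equation}
This is admissible by (\ref{Y}) and Theorem \ref{Domain}. We have $m_D^{cn}\subset Y_u(I_n)$, so (\ref{Main}) follows from Lemma \ref{Layers} and 3) of Theorem \ref{Domain}.

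By Fekete's lemma, $d!\,\chi(I_nD)/n^d$ has a limit. It is at least $e_P(I_*)$ by 4) of Theorem \ref{Domain}. For fixed $p$ we have
$$
d!\,\chi(I_{pj}D)\le d!\,\chi(I_p^jD)=e(I_pD)j^d+O(j^{d-1}).
$$
So the limit is at most $e(I_pD)/p^d$ for every $p$, and it equals $e_P(I_*)$.

2) Fix $P$. The function $b(u,n)=\lceil (d!/e(m_D))^{1/d}g_P(u,n)\rceil$ is admissible. Consider the ideals
$$
J_n=J_{P,n}=\sum_{u\in E_P}y^um_R^{b(u,n)}R'.
$$
We have $J_0=R'$. We have $J_mJ_n\subset J_{m+n}$ because $y^u=0$ in $R'$ for $u\notin E_P$. We claim that
\begin{equation}\label{Sandwich}
m_D^{b(u,n)}\subset Y_u(J_n)\subset m_D^{b(u,n)-C}.
\end{equation}
The first inclusion is clear. For the second, choose $h\notin P$ with $hP\subset(y_1,\ldots,y_s)$. By Artin--Rees there is $C_1$ with $P\cap m_R^i\subset Pm_R^{i-C_1}$ for all $i$. List $E_P$ as $u_0<u_1<\cdots$. We show by induction on $j$ that
$$
h^j(J_n\cap F_{u_j})\subset\sum_{i\ge j}y^{u_i}m_R^{b(u_i,n)-jC_1}R'.
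$$
This is trivial for $j=0$. Suppose that it holds for $j$, and let $z\in J_n\cap F_{u_{j+1}}$. Write $h^jz=\sum_{i\ge j}a_iy^{u_i}$ with $a_i\in m_R^{b(u_i,n)-jC_1}$. Applying $\pi_{u_j}$ shows that $a_j\in P$, so that $ha_j\in(y_1,\ldots,y_s)m_R^{b(u_j,n)-(j+1)C_1}$. Each product $y_ly^{u_j}$ is either zero, or is $y^{u_i}$ with $i>j$ and $b(u_i,n)\le b(u_j,n)$. This completes the induction. It follows that $h^jY_{u_j}(J_n)\subset m_D^{b(u_j,n)-jC_1}$, and Artin--Rees for $h^jD\subset D$ gives (\ref{Sandwich}).

By (\ref{Sandwich}) and Lemma \ref{Layers}, $\ell(R'/J_n)=\sum_ug_P(u,n)^d+O(n^{d-1})$. For $n>0$, let $I_n$ be the intersection of $m_R$ with the kernel of $R\to\bigoplus_PR'_P/J_{P,n}$. These ideals form a graded family. The cokernel of this map is a quotient of $T/m_R^{cn}T$ for some fixed $c$, where $T={\rm coker}(R\to\bigoplus R'_P)$ has dimension less than $d$. Intersecting with $m_R$ changes the colength by at most one. Thus (\ref{Main}) holds.
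\end{proof}

Call $I_*$ and $J_*$ \emph{integrally equivalent} if for each $n$ there is $j>0$ with $I_n^j\subset\overline{J_{nj}}$, and the same holds with $I_*$ and $J_*$ exchanged. This says that the two Rees algebras have the same integral closure in $R[T]$. It implies that $e_P(I_*)=e_P(J_*)$ for all $P$, as these numbers are infima. A sequence $\tau$ is \emph{slowly oscillating} if $\max_{\epsilon n\le m\le n}|\tau(m)-\tau(n)|\to0$ for every $\epsilon\in(0,1)$. Let $\mathcal L(I_*)$ be the set of limit points of $\lambda_n(I_*)$.

\begin{Theorem}\label{Limits}
Suppose that $I_*$ is a graded family in a local ring $R$ of dimension $d>0$. Let $\Delta=[\er(I_*),e(I_*)]$.
\begin{enumerate}
\item[1)] $\mathcal L(I_*)$ is a closed subinterval of $\Delta$.
\item[2)] If $\tau:\NN\to\Delta$ is slowly oscillating, then there is a graded family $J_*$, integrally equivalent to $I_*$, with $\lambda_n(J_*)-\tau(n)\to0$.
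\item[3)] The sets $\mathcal L(J_*)$, for $J_*$ integrally equivalent to $I_*$, are exactly the nonempty closed subintervals of $\Delta$.
\end{enumerate}
\end{Theorem}

Statement 1) can also be deduced from \cite{C3}, \cite{C4} and \cite{HV}. The idea of producing oscillation by adding nilpotents to the ideals is that of the examples in \cite{C2}.

\begin{proof}
1) The inclusion $\mathcal L(I_*)\subset\Delta$ follows from Theorem \ref{Structure}, since $0\le g_P(u,n)\le g_P(0,n)$. By (\ref{Adm}) and (\ref{Main}), $\lambda_{n+1}\le\lambda_n+C/n$. The sequence rises infinitely often from near its liminf to near its limsup, and its upward steps tend to zero. So every intermediate value is a limit point.

2) If $\Delta$ is a point, take $J_*=I_*$. Otherwise define a slowly oscillating sequence $\theta:\NN\to[0,1]$ by $\tau=\er(I_*)+(e(I_*)-\er(I_*))\theta^d$. Let $N$ be the nilradical of the complete ring $R$, and suppose that $N^h=0$.

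For $s>0$, let $K_*=K_*^{(s)}$ be the family whose Rees algebra is generated by $I_1T,\ldots,I_sT^s$. We have $e_P(I_*)\le e_P(K_*^{(s)})\le e(I_sD_P)/s^d$, so $e_P(K^{(s)}_*)\to e_P(I_*)$ as $s\to\infty$. For real $t\ge0$ put $K_{\ge t}=\sum_{j\ge t}K_j$.

Fix $s$, and let $p=s!$ and $\fq=K_p$. The Rees algebra of $K_*$ is finite over $R[\fq T^p]$, and $K_j\supset\fq^{\lfloor j/p\rfloor}I_1^p$. So there is $C$ with
$\fq^{\lfloor j/p\rfloor+C}\subset K_j\subset\fq^{\lfloor j/p\rfloor-C}$ for all $j$. By Artin--Rees, after increasing $C$ we have
$$
\fq^{\lfloor t/p\rfloor+C}N\subset (N\cap K_n)+NK_{\ge t}\subset\fq^{\lfloor t/p\rfloor-C}N\qquad\mbox{for }0\le t\le n.
$$
The Hilbert--Samuel polynomials of $R/N$ and of $N$ now give
$$
d!\,\ell(R/(K_n+NK_{\ge t}))=\er(K_*)n^d+(e(K_*)-\er(K_*))t^d+O(n^{d-1}),
$$
where the constant depends on $s$ but not on $t\in[0,n]$. Hence, if $s(n)$ is nondecreasing and tends to infinity slowly enough, then
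\begin{equation}\label{Slow}
d!\,\ell\big(R/(K^{(s(n))}_n+NK^{(s(n))}_{\ge t})\big)=\er(I_*)n^d+(e(I_*)-\er(I_*))t^d+o(n^d),
\end{equation}
uniformly for $t\in[0,n]$.

For $j\ge0$ define
$$
b_j(n)=\min\{n_0+n_1\theta(n_1)+\cdots+n_j\theta(n_j)\mid n_i\in\NN,\ n_0+\cdots+n_j=n\}.
$$
Then $b_0(n)=n$, $b_{j+1}\le b_j$, $b_1(n)\le n\theta(n)$ and $b_{i+j}(m+n)\le b_i(m)+b_j(n)$. Since $K^{(s)}_*$ increases with $s$, the ideals
$$
J_n=K_n^{(s(n))}+\sum_{j\ge1}N^jK^{(s(n))}_{\ge b_j(n)}
$$
form a graded family. We have $J_n\subset I_n+N\subset\overline{I_n}$, and $I_n^j\subset J_{nj}$ as soon as $s(nj)\ge n$. So $J_*$ is integrally equivalent to $I_*$.

In the minimum defining $b_h(n)$, the parts $n_1,\ldots,n_h$ which are less than $\epsilon n$ have sum at most $h\epsilon n$, and the others satisfy $\theta(n_i)=\theta(n)+o(1)$. Also $n_0\ge n_0\theta(n)$. Thus $b_h(n)=n\theta(n)+o(n)$. The ideal $J_n$ lies between the ideals of (\ref{Slow}) for $t=n\theta(n)$ and for $t=b_h(n)$. Therefore $\lambda_n(J_*)=\tau(n)+o(1)$.

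3) Apply 1) to $J_*$, and apply 2) to $\tau(n)=a+(b-a)\sin^2(\log\log(n+3))$, for $[a,b]\subset\Delta$.
\end{proof}

\begin{Corollary}\label{Ratio}
Suppose that $R$ is a local ring of dimension $d>0$, and let $r=\max_{P\in\cP}r_P$. Then the sets $\mathcal L(I_*)$, for graded families $I_*$ in $R$, are exactly the intervals $[a,b]$ with $0\le a\le b\le ra$.
\end{Corollary}

\begin{proof}
The condition is necessary because $e(I_*)\le r\,\er(I_*)$. Conversely, choose $P$ with $r_P=r$, and $\kappa\ge0$ with $\kappa^de(m_{D_P})=a$. Let $I_n=P+m_R^{\lceil\kappa n\rceil+1}$ for $n>0$. Then $e_P(I_*)=a$. For $P'\ne P$ in $\cP$ we have $\ell(D_{P'}/I_nD_{P'})=O(n^{d-1})$, so $e_{P'}(I_*)=0$ by Theorem \ref{Structure} applied to $D_{P'}$. Thus $\Delta=[a,ra]$, and Theorem \ref{Limits} applies.
\end{proof}

\section{Some applications to the volume = multiplicity formula}\label{SecVM}

Say that a graded family has \emph{full volume} if $\lambda_n(I_*)$ converges to $e(I_*)$.

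Let $X$ be the blow up of an $m_R$-primary ideal $\fa$, and let $\eta$ be the generic point of a $(d-1)$-dimensional component of its closed fiber. We call $B=\mathcal O_{X,\eta}$ an \emph{exceptional ring} of $R$, or of $\fa$. We have $\fa B=tB$ for a nonzerodivisor $t$, and $B$ is a one-dimensional Cohen--Macaulay local ring. The exceptional rings of $R$ and of $\hat R$ have the same completions.

\begin{Theorem}\label{Criterion}
Suppose that $I_*$ is a graded family in a local ring $R$ of dimension $d>0$. Then the following are equivalent.
\begin{enumerate}
\item[1)] $\displaystyle\lim_{n\to\infty}\frac{\ell_R(R/I_n)}{n^d/d!}$ exists and equals $\displaystyle\lim_{p\to\infty}\frac{e(I_p)}{p^d}$.
\item[2)] $\ell_B(B/I_nB)=e(I_nB)+o(n)$ for every exceptional ring $B$ of $R$.
\item[3)] The formula in 2) holds for the exceptional rings of the ideals $I_p$, $p>0$.
\end{enumerate}
\end{Theorem}

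Condition 2) says that each family $I_*B$ has full volume. We begin with some remarks on exceptional rings, assuming as before that $R$ is complete.

The total quotient ring $B[1/t]$ is the product of the rings $R_P$, over the minimal primes $P$ whose strict transforms contain $\eta$. The closed fiber of such a strict transform has dimension $\dim R/P-1$, so these primes belong to $\cP$. The normalization of the excellent ring $B_{\rm red}$ is a finite product of semilocal principal ideal domains. Its maximal ideals give finitely many divisorial valuations $v$ of the domains $D_P$, which we call the valuations of $B$. For cofinite ideals $\fb$ of $B$ we have
\begin{equation}\label{One}
\ell_B(B/\fb)\le e(\fb)=\sum_va_vv(\fb),
\end{equation}
where the positive integers $a_v$ do not depend on $\fb$.

Each exceptional ring of $\fa D_P$ is a quotient of an exceptional ring of $\fa$. For cofinite ideals $\fb$ of $D=D_P$ we have the formula, which goes back to Rees's degree functions \cite{R1},
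\begin{equation}\label{Degree}
e_1(\fa D|\fb)=\sum_vd_vv(\fb).
\end{equation}
Here $v$ runs over the valuations of the exceptional rings of $\fa D$, and the numbers $d_v>0$ do not depend on $\fb$. Indeed, for fixed $j$ and large $i$, $\ell(\fa^iD/\fa^i\fb^j)$ is the Hilbert polynomial of the subscheme defined by $\fb^j$ in the blow up of $\fa D$. Its coefficient of $i^{d-1}/(d-1)!$ is $\sum_\eta\deg(\eta)\ell(\mathcal O_\eta/\fb^j\mathcal O_\eta)$. For large $j$ this coefficient is also $je_1(\fa D|\fb)$ plus a constant. Letting $j\to\infty$ and using (\ref{One}) gives (\ref{Degree}).

\begin{Lemma}\label{Compare}
Suppose that $B$ is an exceptional ring of $R$. Then there is $c>0$ such that $\ell_R(I/J)\ge c\,\ell_B(IB/JB)^d$ for all cofinite ideals $J\subset I$ of $R$.
\end{Lemma}

\begin{proof}
Let $l=\ell_B(IB/JB)$, which we may assume is positive. Let $\mu=\ell_B(B/tB)=\ell_B(IB/tIB)$. Then $IB$ is generated by $\mu$ elements of $I$. For one of them, say $z$, the ideal $\fb=JB:_Bz$ has colength at least $l/\mu$. By (\ref{One}), some valuation $v$ of $B$ satisfies $v(\fb)\ge c_1l$, where $c_1>0$ depends only on $B$. If $v$ is a valuation of $D=D_P$, then
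$$
\ell_R(I/J)\ge\ell_R(R/(J:z))\ge\ell(D/\{a\in D\mid v(a)\ge c_1l\}).
$$
By Rees's form of Izumi's theorem \cite{R2}, for a divisorial valuation $v$ dominating a complete local domain $D$ there is $C$ such that $\{a\in D\mid v(a)\ge Cj\}\subset m_D^j$ for all $j$ (compare the proof of Lemma 4.3 \cite{C1}). So the last length is at least $\ell(D/m_D^j)$ with $j=\max\{1,\lfloor c_1l/C\rfloor\}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}]
For each $q>0$ choose $c_q$ with $I_q^{c_q}\subset I_1^q$, and put $H_{q,n}=I_q^{\lfloor n/q\rfloor+c_q}$. Then $H_{q,n}\subset I_n$, and
$$
\limsup_{n\to\infty}\frac{\ell(I_n/H_{q,n})}{n^d/d!}=\frac{e(I_q)}{q^d}-\liminf_{n\to\infty}\lambda_n(I_*).
$$
We always have $\limsup\lambda_n(I_*)\le e(I_*)$. So 1) is equivalent to
$$
\lim_{q\to\infty}\limsup_{n\to\infty}\ell(I_n/H_{q,n})/n^d=0.
$$
In the same way, the formula in 2) holds for $B$ if and only if
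\begin{equation}\label{LocalB}
\lim_{q\to\infty}\limsup_{n\to\infty}\ell_B(I_nB/H_{q,n}B)/n=0.
\end{equation}
Thus 1) implies 2) by Lemma \ref{Compare}, and 2) implies 3) trivially. A module of length at most $j$ is killed by $t^j$. So (\ref{LocalB}) implies that, given $\epsilon>0$, every sufficiently large $q$ satisfies
\begin{equation}\label{Kill}
t^{\lceil\epsilon n\rceil}I_nB\subset I_q^{\lfloor n/q\rfloor}B\qquad\mbox{for }n\gg0.
\end{equation}

Now assume 3). Fix $P\in\cP$ and $u\in E_P$, and write $D=D_P$ and $Y_n=Y_u(I_n)$. By (\ref{Main}), (\ref{Defg}) and 4) of Theorem \ref{Domain}, it suffices to prove that
\begin{equation}\label{Goal}
\liminf e(Y_n)/n^d\ge e_P(I_*).
\end{equation}
We may assume that $e_P(I_*)>0$. Fix $p>0$. Let $v$ be one of the valuations in (\ref{Degree}) for $\fa=I_p$, and let $v(I_*)=\lim v(I_n)/n=\inf v(I_n)/n$. We first show that
\begin{equation}\label{Val}
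\liminf v(Y_n)/n\ge v(I_*).
\end{equation}
The valuation $v$ belongs to an exceptional ring $B$ of $I_p$. Let $\mathfrak f\subset B$ be the preimage of $F_u$ under $B\to R_P$. Then $\pi_u$ induces a $B$-linear map $\mathfrak f\to L$. Its image is finitely generated, so $v$ is bounded below on it. Choose $\epsilon$ and $q$ as in (\ref{Kill}). Each $a\in Y_n$ has the form $\pi_u(z)$ with $z\in I_nB\cap\mathfrak f$. By Artin--Rees, for $n\gg0$,
$$
t^{\lceil\epsilon n\rceil}z\in I_q^{\lfloor n/q\rfloor}B\cap\mathfrak f\subset I_q^{\lfloor n/q\rfloor-C}\mathfrak f.
$$
Hence $\lceil\epsilon n\rceil v(t)+v(a)\ge(\lfloor n/q\rfloor-C)v(I_q)-C$, with $C$ independent of $n$ and $a$. So $\liminf v(Y_n)/n\ge v(I_*)-\epsilon v(t)$, which proves (\ref{Val}).

Since $I_p^j\subset I_{pj}$, the monotonicity of mixed multiplicities gives
$$
j^{d-1}e_1(I_pD|I_{pj}D)=e_1(I_p^jD|I_{pj}D)\ge e(I_{pj}D)\ge(pj)^de_P(I_*).
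$$
Combining this with (\ref{Degree}) and (\ref{Val}), we get
$$
\liminf_{n\to\infty}\frac{e_1(I_pD|Y_n)}{n}\ge\sum_vd_vv(I_*)=\lim_{j\to\infty}\frac{e_1(I_pD|I_{pj}D)}{pj}\ge p^{d-1}e_P(I_*).
$$
The first inequality of (\ref{Mink}) now yields
$$
\liminf_{n\to\infty}\frac{e(Y_n)}{n^d}\ge\frac{e_P(I_*)^d}{(e(I_pD)/p^d)^{d-1}}.
$$
Letting $p\to\infty$ gives (\ref{Goal}).
\end{proof}

\begin{Corollary}\label{Monomial}
Suppose that $R$ is a local ring of dimension $d>0$, and that $z_1,\ldots,z_l\in m_R$ satisfy $\dim R/z_iR<d$. Suppose that $I_*$ is a graded family such that each $I_n$ is generated by monomials in $z_1,\ldots,z_l$. Then
$$
\lim_{n\to\infty}\frac{\ell_R(R/I_n)}{n^d/d!}
$$
exists and equals $e(I_*)$.
\end{Corollary}

The Rees algebra need not be Noetherian, and $l$ is arbitrary. The case of a system of parameters is closely related to the generalized Lech formula of Hochster and Strahan \cite{HS}.

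\begin{proof}
Let $B$ be an exceptional ring of the complete ring $R$, and let $\tilde B$ be its integral closure in $Q=B[1/t]$. Then $\tilde B$ is the preimage in $Q$ of the normalization of $B_{\rm red}$. Choose $t_1,\ldots,t_h\in\tilde B$ lifting generators of the maximal ideals of this normalization. They are units of $Q$, and they are pairwise comaximal in $\tilde B$. Each $z_i$ is a unit of $Q$, so it is a monomial in the $t_j$ times a unit $\epsilon_i$ of $\tilde B$.

Let $B'\subset \tilde B$ be generated over $B$ by the $t_j$, the $\epsilon_i^{\pm1}$, and the coefficients of one relation $at_j+a't_{j'}=1$ for each pair $j\ne j'$. Then $B'$ is finite over $B$. An ideal generated by monomials in pairwise comaximal elements is generated by their greatest common divisor, as one checks locally. So $I_nB'$ is generated by a nonzerodivisor, and $\ell_B(B'/I_n^jB')=j\,\ell_B(B'/I_nB')$.

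By Lemma \ref{Generic} for $B$, the difference $\ell_B(B/\fb)-\ell_B(B'/\fb B')$ is bounded independently of the cofinite ideal $\fb$. Hence $e(I_nB)=\ell_B(B'/I_nB')=\ell_B(B/I_nB)+O(1)$, and Theorem \ref{Criterion} applies.
\end{proof}

\begin{Remark}
The hypothesis on the $z_i$ cannot be dropped. In $R=k[[x,y]]/(y^2)$, the families constructed from $\{m_R^n\}$ in the proof of Theorem \ref{Limits} are generated by monomials in $x$ and $y$.
\end{Remark}

\begin{Corollary}\label{Closure}
Suppose that $I_*$ and $J_*$ are graded families of full volume in a local ring $R$ of dimension $d>0$. Then $\{I_nJ_n\}$ and $\{I_n\cap J_n\}$ have full volume.
\end{Corollary}

\begin{proof}
Let $B$ be an exceptional ring. By (\ref{Kill}), given $\epsilon>0$ there is $q$ with $t^{2\lceil\epsilon n\rceil}I_nJ_nB\subset(I_qJ_q)^{\lfloor n/q\rfloor}B$ for $n\gg0$. Taking colengths gives
$$
\liminf\ell_B(B/I_nJ_nB)/n\ge e(I_qJ_qB)/q-2\epsilon\,\ell_B(B/tB).
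$$
So $\{I_nJ_nB\}$ has full volume, and Theorem \ref{Criterion} gives the first assertion.

Let $K_n=I_n\cap J_n$. Fix $P\in\cP$, and put $D=D_P$ and $W_n=I_nD\cap J_nD$. All graded families in $D$ have full volume, by Theorem \ref{Structure}. Since $I_*$ has full volume, Lemma \ref{Layers} shows that $\ell(Y_u(I_n)/I_nD)=o(n^d)$ for all $u\in E_P$. The same holds for $J_*$. As $Y_u(K_n)\subset Y_u(I_n)\cap Y_u(J_n)$, we get
$$
d!\,\ell(D/Y_u(K_n))\ge e(W_*)n^d-o(n^d).
$$
By Lemma \ref{Layers}, it remains to show that $e_P(K_*)\le e(W_*)$. We use a device from \cite{C5}. Choose $h\notin P$ with $hP^r=0$. The ideal $\fa=I_p\cap(J_p+P)$ has image $W_p$ in $D$, and $h\fa^{j+r}\subset I_p^j\cap J_p^j\subset K_{pj}$. Hence
$$
\ell(D/K_{pj}D)\le\ell(D/W_p^{j+r})+\ell(D/(hD+K_{pj}D))=e(W_p)j^d/d!+O(j^{d-1}).
$$
Thus $e_P(K_*)\le e(W_p)/p^d$ for all $p$.
\end{proof}

\section{An application to the classification of length functions}

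If the ring is allowed to vary, the error term can be removed. Call $\phi:\NN\to\NN$ a \emph{length function in dimension $d$} if there is a graded family in some local ring $R$ of dimension $d$ with $\ell_R(R/I_n)=\phi(n)$ for all $n$.

\begin{Theorem}\label{Exact}
Suppose that $d>0$, and that $\phi:\NN\to\NN$ satisfies $\phi(0)=0$ and $\phi(n)>0$ for $n>0$. Then $\phi$ is a length function in dimension $d$ if and only if there are functions $\alpha,\beta:\NN\to\RR_{\ge0}$ and a constant $C\ge 0$ such that for all $m,n\in\NN$,
$$
\phi(n)=\alpha(n)^d+\beta(n)^d,\quad \alpha(m+n)\le\alpha(m)+\alpha(n),\quad\beta(m+n)\le\beta(n)+C\alpha(m).
$$
\end{Theorem}

\begin{proof}
Suppose that $\phi(n)=\ell(R/I_n)$ with $R$ complete. Let $P_1,\ldots,P_s$ be all the minimal primes of $R$. Choose finite local homomorphisms $S_i\to R/P_i$, where $S_i$ is complete and regular of dimension $d$, with the same residue field as $R$. (If $\dim R/P_i<d$, adjoin variables which map to zero.) Let $\fa_{i,n}\subset S_i$ be the preimage of $I_n(R/P_i)$. By Theorem \ref{Domain}, $\alpha_i(n)=\ell(S_i/\fa_{i,n})^{1/d}$ is subadditive. Hence so is
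$$
\alpha=\Big(\frac1s\sum_i\alpha_i^d\Big)^{1/d}.
$$
Call $\psi:\NN\to\RR_{\ge0}$ \emph{controlled} if there is $C$ with $\psi(m+n)^{1/d}\le\psi(n)^{1/d}+C\alpha(m)$ for all $m,n$. Nonnegative linear combinations of controlled functions are controlled, by the triangle inequality for the $d$-norm. So it suffices to show that each $\phi-\alpha_i^d$ is controlled.

Suppose that $M$ is a finite $S_i$-module, and that $M_n\subset M$ are submodules of finite colength with $\fa_{i,m}M_n\subset M_{m+n}$. Then $\ell(M/M_n)$ is controlled. Indeed, taking preimages reduces us to a free module $M$. Filtering by coordinates reduces us to $M=S_i$, and then Theorem \ref{Domain} applies. Now
$$
\phi(n)-\alpha_i(n)^d=\ell\big(P_i/(P_i\cap I_n)\big)+\ell_{S_i}\big({\rm coker}(S_i\to R/(P_i+I_n))\big).
$$
The second term is of the type just considered. The first is a sum of terms of that type, because $P_i$ has a finite filtration in which each quotient is killed by some $P_j$. This proves that the condition is necessary.

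Conversely, suppose that $\alpha$ and $\beta$ are given. Taking $n=0$ shows that $\beta\le C\alpha$. So $\alpha(n)$ is bounded below by a positive constant for $n>0$. Let $S=k[[x_1,\ldots,x_d]]$ for a field $k$, and let $t(n)=\lceil\alpha(n)/2\rceil$. The function $t$ is subadditive. For $n>0$ we have $1\le t(n)\le\max\{1,\alpha(n)\}$, so that $\ell(S/m_S^{t(n)})\le t(n)^d\le\phi(n)$. Put
$$
\psi(n)=\phi(n)-\ell(S/m_S^{t(n)})\in\NN,\qquad \beta_0=\Big(\big(1-\tfrac1{2^dd!}\big)\alpha^d+\beta^d\Big)^{1/d}.
$$
We have $\psi-\beta_0^d=O(\alpha^{d-1})$ and $\beta_0\ge\alpha/2$, so $\psi^{1/d}-\beta_0$ is bounded. Also $\beta_0(m+n)\le\beta_0(n)+(1+C)\alpha(m)$. Hence there is $C_1$ such that
\begin{equation}\label{Psi}
\psi(m+n)^{1/d}\le\psi(n)^{1/d}+C_1t(m)\qquad\mbox{for all }m,n.
\end{equation}

Let $\rho$ be a positive integer. Order the monomials $x^a\mathbf e_l$ of $S^\rho$ first by $a$ and then by $l$. Let $M(j)$ be generated by all the monomials except the first $j$. It has colength $j$. Let $\mu$ be its least monomial, and let $\sigma-1$ be the degree of $\mu$, so that $j\le\rho\sigma^d$. Since $x_d$ is the least variable, $m_SM(j)\subset M(j')$, where $j'-j$ is the number of monomials in the interval $[\mu,x_d\mu)$. For each monomial $\mu'$ of degree $\sigma-1$, either $\mu'$ or $x_d\mu'$ lies in this interval. Thus $j'-j\ge\rho\sigma^{d-1}/(d-1)!$. By concavity of the $d$-th root,
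$$
(j')^{1/d}-j^{1/d}\ge\rho^{1/d}\sigma\Big(\Big(1+\frac1{(d-1)!\,\sigma}\Big)^{1/d}-1\Big)\ge\rho^{1/d}\,\frac{2^{1/d}-1}{(d-1)!}.
$$
Choose $\rho$ so large that the right side is at least $C_1$. By (\ref{Psi}), the modules $M_n=M(\psi(n))$ then satisfy $m_S^{t(m)}M_n\subset M_{m+n}$, and $M_0=S^\rho$.

Let $R=S\oplus S^\rho$ be the local ring in which $S^\rho$ is an ideal of square zero. Then the $I_n=m_S^{t(n)}\oplus M_n$ are ideals, they form a graded family, and $\ell(R/I_n)=\phi(n)$ for all $n$.
\end{proof}

The necessity of the bound in the following corollary is the theorem of H\`a and Vinh \cite{HV}.

\begin{Corollary}\label{HVconverse}
Suppose that $\phi$ satisfies the hypotheses of Theorem \ref{Exact} and $\liminf\phi(n)/n^d>0$. Then $\phi$ is a length function in dimension $d$ if and only if there is $C$ such that $\phi(n+1)-\phi(n)\le Cn^{d-1}$ for all $n>0$.
\end{Corollary}

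\begin{proof}
The functions $\alpha$ and $\beta$ of Theorem \ref{Exact} are $O(n)$, and their first differences are bounded above. This gives the bound. Conversely, choose $\epsilon>0$ with $\phi(n)\ge2(\epsilon n)^d$ for all $n$. Let $\alpha(n)=\epsilon n$ and $\beta=(\phi-\alpha^d)^{1/d}$, so that $\beta(n)\ge\epsilon n$. If $n>0$ and $\beta(n+1)\ge\beta(n)$, then
$$
\beta(n+1)-\beta(n)\le\frac{\beta(n+1)^d-\beta(n)^d}{\beta(n)^{d-1}}\le\frac{C}{\epsilon^{d-1}}.
$$
So the first differences of $\beta$ are bounded above, and Theorem \ref{Exact} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLQ} H. Blum, Y. Liu and L. Qi, Convexity of multiplicities of filtrations on local rings, Compos. Math. 160 (2024).
\bibitem{C1} S.D. Cutkosky, Multiplicities associated to graded families of ideals, Algebra Number Theory 7 (2013), arXiv:1206.4077.
\bibitem{C2} S.D. Cutkosky, Asymptotic multiplicities of graded families of ideals and linear series, Adv. Math. 264 (2014).
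\bibitem{C3} S.D. Cutkosky, A general volume = multiplicity formula, Acta Math. Vietnam. 40 (2015).
\bibitem{C4} S.D. Cutkosky, Multiplicities of graded families of ideals on Noetherian local rings, arXiv:2603.06844.
\bibitem{C5} S.D. Cutkosky, Limits of Amao multiplicities and epsilon multiplicity, arXiv:2608.12238.
\bibitem{ELS} L. Ein, R. Lazarsfeld and K.E. Smith, Uniform approximation of Abhyankar valuation ideals in smooth function fields, Amer. J. Math. 125 (2003).
\bibitem{EP} A.J. Engler and A. Prestel, Valued Fields, Springer, 2005.
\bibitem{FL} X. Fang and P. Littelmann, From standard monomial theory to semi-toric degenerations via Newton--Okounkov bodies, arXiv:1709.09734.
\bibitem{HV} H.T. H\`a and P.A. Vinh, Growth of multiplicities of graded families of ideals, arXiv:1409.0816.
\bibitem{HS} M. Hochster and O. Strahan, Parameters and lim CM sequences: the Q-sequence conjecture and Lech's formula, arXiv:2611.01439.
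\bibitem{KK} K. Kaveh and A.G. Khovanskii, Convex bodies and multiplicities of ideals, arXiv:1302.2676.
\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{MR} E. Milman and L. Rotem, Complemented Brunn--Minkowski inequalities and isoperimetry for homogeneous and non-homogeneous measures, arXiv:1308.5695.
\bibitem{Mus} M. Musta\c{t}\u{a}, On multiplicities of graded sequences of ideals, J. Algebra 256 (2002).
\bibitem{R1} D. Rees, Degree functions in local rings, Proc. Cambridge Philos. Soc. 57 (1961).
\bibitem{R2} D. Rees, Izumi's theorem, in Commutative Algebra (Berkeley, 1987), Springer, 1989.
\bibitem{SH} I. Swanson and C. Huneke, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.
\end{thebibliography}

\end{document}
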